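# BOUNDS ON THE MULTICRITICAL POINT OF ADSORBATE INDUCED SWITCHING ON W(100)

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hydrogen turns the atomic displacements on reconstructed W(100) from ⟨11⟩ to ⟨10⟩. This switching is described by an XY model with coupling $K$ and with four and eight fold fields. Simulations and renormalisation group arguments indicate that it changes order at a multicritical temperature $T_t$. We prove that $T_t$ exists in this model, and that $K/40\le T_t\le 2K/3$ for every compatible eight fold field, however weak or strong. The upper bound comes from comparing the eight state clock model with its dual. For the lower bound we reduce the eight fold field to a two fold one, and prove that any two fold field orders the Kosterlitz-Thouless phase.

## 1. Introduction

In the $c(2\times2)$ phase of clean W(100) the surface atoms are displaced along ⟨11⟩. A hydrogen coverage of about 0.1 moves them to ⟨10⟩. Lau and Ying [1] attributed this to a change of sign of a four fold anisotropy field. Kankaala, Ala-Nissila and Ying [2] simulated an effective Hamiltonian and found continuous switching at high temperatures and first order switching at low temperatures. They explained this by an eight fold field, using the renormalisation group theory of José *et al.* [3]. Selinger and Nelson [4] had treated a similar situation in liquid crystals.

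The multicritical point was only roughly located in Ref. [2]. Ala-Nissila *et al.* [5] then simulated the XY model with both fields at one eight fold field strength. Two methods gave $K/T_t=2.1\pm0.1$ and $2.6\pm0.4$. Their renormalisation group argument put $T_t$ between $\pi K/8$ and the Kosterlitz-Thouless temperature $T_{KT}$, which is numerically $0.893K$ [6]. Recent work on related models is also numerical [7].

Much less has been proved. Contour arguments for anisotropic rotators [8] give order below a temperature which vanishes with the anisotropy. Fröhlich and Spencer [9] established the intermediate phase of clock models with sufficiently many states. Recent theorems on exponents and scaling limits of planar spins [10] concern the isotropic models. We know of no earlier proof that first order switching survives at a fixed temperature as the eight fold field tends to zero.

Here we prove this, and we lower the upper estimate of $T_t$ from $T_{KT}$ to $2K/3$. Section 2 introduces the models and the inequalities which connect them, and Section 3 fixes the constants. Section 4 treats the two temperature regimes and collects the results in a theorem. The longest proof is given in the Appendix.

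## 2. Theoretical Models

### 2.1 The XY Model for H/W(100)

We study the square lattice Hamiltonian

$$H=-K\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j)-h_4\sum_i\cos4\phi_i+h_8\sum_i\cos8\phi_i ,\tag{1}$$

with $K>0$ and the compatible sign $h_8\le0$. This is the model of Ref. [5]. It is also Eq. (9) of Ref. [2] after one sublattice is rotated by $\pi$. We set $k_B=1$ and $\beta=K/T$. A rotation by $\pi/4$ reverses $h_4$, so we may take $h_4\ge0$.

Let $\Lambda_n$ be the set of vertices in the open square $(-n,n)^2$. The *plus* state has $\phi=0$ outside $\Lambda_n$, and the *free* state omits the boundary bonds. We denote their limits as $n\to\infty$ by $\langle\ \rangle^+$ and $\langle\ \rangle^0$. The order parameters of the reconstruction and of the switching are

$$M(h_4)=\langle\cos\phi_0\rangle^+,\qquad Q(h_4)=\langle\cos4\phi_0\rangle^+ .$$

### 2.2 Comparison Inequalities

The first inequality is due to Ginibre [11] and to Messager, Miracle-Solé and Pfister [12].

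**Lemma 1.** *Let $\langle\ \rangle$ and $\langle\ \rangle'$ have the weights $\exp\sum_lJ_l\cos(m_l\cdot\phi)$ and $\exp\sum_lJ'_l\cos(m_l\cdot\phi-t_l)$, with integer vectors $m_l$ and $0\le J'_l\le J_l$. Then for every integer vector $m$ and real $t$,*

$$\langle\cos(m\cdot\phi-t)\rangle'\le\langle\cos m\cdot\phi\rangle .$$

*The same holds for any positive superposition of primed weights.*

*Proof.* Write the two configurations as $\phi=a-a'$ and $\phi'=a+a'$. Put $A=m\cdot a-t/2$ and $A'=m\cdot a'-t/2$. Each pair of terms in the exponent has the form

$$(J+J')\cos A\cos A'+(J-J')\sin A\sin A',$$

and the observables differ by $2\sin A\sin A'$. Expanding the exponential gives integrals $\iint F(a)F(a')\ge0$ with nonnegative coefficients. ∎

Freezing a spin or identifying two spins is a limit of infinite coupling, and a boundary condition is a choice of phases $t_l$. The usual consequences follow [12,13].

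- The plus and free limits exist and are translation invariant Gibbs states.
- The plus state maximises $|\langle e^{im\cdot\phi}\rangle|$ among Gibbs states. Hence $Q$ is the right derivative of minus the free energy with respect to $h_4$, and this derivative jumps by $2Q(0)$ at $h_4=0$.
- $M$ and $Q$ are nondecreasing in $1/T$, $h_4$ and $|h_8|$. They are right continuous in $h_4$, being infima of continuous nondecreasing functions.

Thus the switching is of first order exactly when $Q(0)>0$.

**Lemma 2.** *If the only field is a positive multiple of $\cos2k\phi$ in the exponent of the weight, then*

$$\langle\cos k\phi_0\rangle^+\le k\sin(\pi/2k)\,\langle\cos\phi_0\rangle^+ .$$

*Proof.* Let $\vartheta=\pi/2k-\phi$, taken in $(-\pi,\pi]$. The field is even in $\vartheta$. Given all $|\vartheta_i|$, the signs form an Ising ferromagnet with plus boundary condition, so the mean sign at the origin is nonnegative. Since $\sin k|\vartheta|\le k\sin|\vartheta|$, we get $\langle\sin k\vartheta_0\rangle^+\le k\langle\sin\vartheta_0\rangle^+$. Now use $\sin k\vartheta=\cos k\phi$ and $\langle\sin\phi_0\rangle^+=0$. ∎

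### 2.3 Effect of a Two Fold Field on a Decorated Lattice

Let $G_r$ be the square lattice with each bond replaced by a path of $r$ edges. We call the original vertices *sites*. Each edge carries the weight $\exp[b\cos(\psi_x-\psi_y)]$. A field $g\cos p\psi$ means a factor $e^{g\cos p\psi}$ at the sites only, with $g>0$.

**Lemma 3.** *For positive integers $k$ and $p$, the average $\langle\cos2k\phi_0\rangle^+$ on $G_r$, with coupling $b$ and field $g\cos2p\phi$, is at least $\langle\cos k\psi_0\rangle^+$ on $G_{2r}$, with coupling $b/2$ and field $g\cos p\psi$.*

*Proof.* With $\psi=2\phi$, the addition formula for cosines gives

$$\int_0^{2\pi}d\chi\,e^{\frac b2[\cos(\psi_x-\chi)+\cos(\chi-\psi_y)]}=\int_0^{2\pi}du\,e^{b\cos u\,\cos(\phi_x-\phi_y)} .\tag{2}$$

The model on $G_{2r}$ is therefore a superposition of models on $G_r$ with couplings in $[-b,b]$. Lemma 1 applies. ∎

Let $b_r$ be the infimum of the couplings at which the free two point function on $G_r$, without a field, does not decay exponentially. In particular $b_1=K/T_{KT}$.

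**Proposition.** *For $b>b_r$ there is a constant $c(b,r)>0$ such that, in every field $g\cos2\psi$,*

$$\langle\cos\psi_0\rangle^+\ge c(b,r)\min(g,1).\tag{3}$$

This is proved in the Appendix. For $r=1$ it says that any two fold field orders the XY model at every $T<T_{KT}$.

## 3. Estimate of the Couplings $b_r$

Consider an XY model on a periodic planar graph. Its dual is an integer height function with the Bessel weight $I_n(b)$ for a step $n$ across an edge of coupling $b$. These weights are log-concave in $n$. We use two theorems.

- Lammers [14]: on a periodic planar graph of degree three, suppose that the edge weights are periodic, even and log-concave, and that a unit step has at least half the weight of a zero step. Then the heights have no translation invariant Gibbs measure.
- Van Engelenburg and Lis [15]: if the dual heights have no such measure, the spin correlations do not decay exponentially.

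As in Ref. [15], we pass to a triangulation. Write $b=b'+b''$. Split the inner vertices of each bond of $G_r$, so that it becomes two parallel paths with couplings $b'$ and $b''$. At each site, detach the $b''$ path which arrives from the left and the one which leaves upwards, and join them to each other. By Lemma 1 these operations reduce correlations.

The result is a decorated triangular lattice. Its heights live on the honeycomb lattice, with weights $I_n(b')^r$ and $I_n(b'')^{2r}$. With $R=I_1/I_0$ we conclude that

$$b_r\le b'+b''\quad\text{if}\quad R(b')^r\ge\tfrac12\ \text{ and }\ R(b'')^{2r}\ge\tfrac12 .$$

Hence every $b_r$ is finite. The values

$$R(2.4)>0.753>2^{-1/2},\quad R(3.6)>0.846>2^{-1/4},\quad R(6.4)>0.918>2^{-1/8}$$

give

$$b_2<6,\qquad b_4<10 .\tag{4}$$

## 4. Results

### 4.1 High Temperature Results

At $h_4=0$, Lemma 1 bounds $M$ by its value in the limit $h_8\to-\infty$. This limit is the eight state clock model, with $\phi=\pi k/4$ and bond weight $w(k)=\exp[\beta(\cos(\pi k/4)-1)]$. We show that it has $M=0$ at $\beta=3/2$.

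**Comparison with the dual.** The dual weight is $v(j)\propto\sum_{k=0}^7w(k)\cos(\pi jk/4)$. Both weights are even and have period 8. At $\beta=3/2$ their values at $0,\dots,4$ are

$$w=(1,\ 0.64446,\ 0.22313,\ 0.07725,\ 0.04979),$$
$$v=(1,\ 0.59615,\ 0.20532,\ 0.05037,\ 0.01790).$$

The model is only approximately self-dual [16], but an exact inequality holds.

**Lemma 4.** *For $\beta$ in a neighbourhood of $3/2$, on any finite graph with free boundary, $\langle\cos(\phi_x-\phi_y)\rangle_w\le\langle\cos(\phi_x-\phi_y)\rangle_v$.*

*Proof.* Write the spins of the $v$ and $w$ models as $a-a'$ and $a+a'$. At each vertex $a$ and $a'$ are both integers or both half odd integers, modulo 8. This covers each pair of spin values twice. Fix the type, integer or half odd, at every vertex.

As in Lemma 1, the difference of the observables is $2F(a)F(a')$ with $F(a)=\sin[\pi(a_x-a_y)/4]$. Each bond contributes the kernel

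$$N(a,a')=v(a-a')\,w(a+a'),$$

evaluated at the differences across it. Pointwise products of positive semidefinite kernels are positive semidefinite. It therefore suffices that $N$ be positive definite as an $8\times8$ matrix, for each of the two types.

The matrix commutes with $a\to-a$ and with $a\to a+4$. For parities $\rho,s=\pm1$ under these maps, its block is, up to normalisation of the basis,

$$N(a,a')+\rho N(a,-a')+sN(a,a'+4)+\rho sN(a,4-a').$$

The table lists the blocks at $\beta=3/2$ by the rows of their upper triangles.

| $\rho,s$ | values of $a$ | block | determinant |
|---|---|---|---|
| +,+ | 0, 1, 2 | 2.0018, 0.7762, 0.1833; 0.4427, 0.1570; 0.1354 | 0.019 |
| +,− | 0, 1 | 1.9982, 0.7606; 0.4142 | 0.25 |
| −,+ | 1 | 0.0116 | 0.012 |
| −,− | 1, 2 | 0.0240, 0.0272; 0.0638 | 0.0008 |
| +,+ | 1/2, 3/2 | 1.2445, 0.2924; 0.1688 | 0.12 |
| +,− | 1/2, 3/2 | 1.2367, 0.2382; 0.0864 | 0.050 |
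| −,+ | 1/2, 3/2 | 0.0472, −0.0039; 0.0087 | 0.0004 |
| −,− | 1/2, 3/2 | 0.0494, 0.0053; 0.0450 | 0.0022 |

The leading $2\times2$ minor of the first block is 0.28. Thus all leading minors are positive, and errors of $10^{-4}$ in the entries cannot change their signs. By continuity they stay positive near $\beta=3/2$. ∎

Suppose now that the clock model has $M>0$ at $\beta=3/2$. Its free energy is differentiable in $\beta$ except at countably many points. Choose a point of differentiability slightly above $3/2$, where Lemma 4 holds and still $M>0$. Let $C^+(\ell)$ and $C^0(\ell)$ be the plus and free correlations $\langle\cos(\phi_0-\phi_\ell)\rangle$ along a row.

**The two correlations coincide.** This step follows Refs. [12,13]. By differentiability the two states have the same energy, so $C^+(1)=C^0(1)>0$. Assume that $C^+(\ell)=C^0(\ell)$. Put $A=\phi_0-\phi_\ell$ and $B=\phi_\ell-\phi_{\ell+1}$ in the plus state, and let primes denote an independent free copy.

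In the variables of Lemma 1, the factor $\exp(t\cos B\cos B')$ has the form $F(a)F(a')$ for either sign of $t$. Therefore

$$\big\langle(\cos A-\cos A')\,e^{t\cos B\cos B'}\big\rangle\ge0 .$$

Equality holds at $t=0$, so the derivative vanishes there. This gives $\langle\cos A\cos B\rangle^+=\langle\cos A\cos B\rangle^0$. Each of $\langle\cos(A\pm B)\rangle$ is at least as large in the plus state, so each agrees in the two states. By induction, $C^+=C^0$.

**The plus correlation does not decay.** Freezing the spins outside two disjoint boxes shows that $\limsup C^+(\ell)\le M^2$. Let $m_\ell$ be the average of $e^{i\phi}$ over a segment $I$ of $\ell$ sites in the central row. Its mean is $M$, and its variance is

$$\ell^{-2}\sum_{x,y\in I}C^+(|x-y|)-M^2\ge0 .$$

Hence the variance tends to zero, and $C^+(\ell)$ does not.

**The free correlation decays.** Let $Z$ be the plus partition function in $\Lambda_n$. Let $Z_I$ be the same with a twist of $\pi/4$ on the bonds going upwards from $I$. Fourier transform every bond. The spin sums force the bond variables to be differences, modulo 8, of variables on the plaquettes. Thus $Z_I/Z$ is the free two point function of the $v$ model at distance $\ell$.

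Let $\sigma$ be the configuration of the central row, and let $\sigma^I$ be $\sigma$ rotated by $\pi/4$ on $I$. Write $W(\sigma)$ for the weight of the bonds in that row and $\Psi(\sigma)$ for the partition function of either half of the box. The law of the row is $P=W\Psi^2/Z$. The rotation changes two bonds in the row, so $W(\sigma)\le e^{4\beta}W(\sigma^I)$. Hence

$$\frac{Z_I}{Z}=\frac1Z\sum_\sigma W(\sigma)\Psi(\sigma)\Psi(\sigma^I)\le e^{2\beta}\sum_\sigma\sqrt{P(\sigma)P(\sigma^I)} .$$

Since $|e^{i\pi/4}-1|>1/2$, at least one of $\sigma$ and $\sigma^I$ has $|m_\ell-M|>M/4$. We apply the Schwarz inequality and Lemma 4, and let $n\to\infty$. This gives

$$C^0(\ell)\le2e^{2\beta}\,P^+\big(|m_\ell-M|>M/4\big)^{1/2},\tag{5}$$

which tends to zero as $\ell\to\infty$.

The three statements contradict each other, so the clock model has $M=0$ at $\beta=3/2$. Lemmas 1 and 2 now give

$$M(0)=Q(0)=0\qquad\text{for }T\ge2K/3\text{ and all }h_8\le0.\tag{6}$$

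### 4.2 Low Temperature Results

Take $h_4=0$ and $g=|h_8|/T>0$, and apply Lemma 3 twice. It bounds $\langle\cos4\phi_0\rangle^+$ from below by $\langle\cos\psi_0\rangle^+$ on $G_4$, with coupling $\beta/4$ and field $g\cos2\psi$. The Proposition gives

$$Q(0)\ge c(\beta/4,4)\,\min(|h_8|/T,1)\qquad\text{for }\beta>4b_4.\tag{7}$$

By Eq. (4) this covers all $T\le K/40$. Lemma 2 then gives $M(0)>0$, so the eight rotations of the plus state by multiples of $\pi/4$ are distinct Gibbs states.

### 4.3 Results for Other Fields

For $h_8=0$ and $h_4>0$, one application of Lemma 3 and the Proposition give $\langle\cos2\phi_0\rangle^+>0$ when $\beta>2b_2$. By Lemma 2 and Eq. (4), $M>0$ for $T\le K/12$. When both fields vanish, all Gibbs states are rotation invariant [17], so $M(0)=Q(0)=0$.

More generally, every field of even order $2k$ orders the XY model below a temperature independent of its strength. To see this, choose $r>k$ and $b>b_r$. A bond of $G_r$ has the positive weight $W_r(\psi)=\sum_jI_j(b)^re^{ij\psi}$. The function $W_r(k\phi)$ is proportional to the convolution of $e^{\beta\cos\phi}$ with

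$$\kappa(t)=\sum_jI_j(b)^r\,\frac{I_0(\beta)}{I_{kj}(\beta)}\,e^{ikjt}.$$

The series converges absolutely because $r>k$. The Bessel ratios decrease to 1 as $\beta\to\infty$, so $\kappa(t)\to W_r(kt)$ uniformly, and $\kappa>0$ for large $\beta$. Lemma 1 then compares the model with the one on $G_r$ in the variable $\psi=k\phi$. The Proposition and Lemma 2 give $M>0$.

### 4.4 The Phase Diagram

We combine these results with the monotonicity and right continuity noted in Sec. 2.2.

**Theorem.** *The Hamiltonian (1) has the following properties.*

*(a) For every $h_8<0$ there is a single temperature $T_t$ below which $\langle\cos4\phi\rangle$ jumps at $h_4=0$, and above which it passes continuously through zero. It is nondecreasing in $|h_8|$, and*

$$K/40\le T_t\le2K/3 .\tag{8}$$

*(b) For $h_8<0$ and $T\le K/40$, the system is ordered at every $h_4$. At $h_4=0$ eight ordered states coexist, and the jump $2Q(0)$ obeys Eq. (7).*

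*(c) For $h_8\le0$ and $T\ge2K/3$, both $M$ and $Q$ tend to zero as $h_4\to0$.*

*(d) For $h_8=0$ and $T\le K/12$, the system is ordered at every $h_4\ne0$, and the switching is continuous.*

Thus at any fixed $T\le K/40$, an arbitrarily small compatible eight fold field turns a continuous switching between ordered phases into a first order one.

For $T\le T_{KT}$ the pure XY two point function is at least $1/(8|x|)$ [15]. By Lemma 1 the same holds for every $h_8\le0$. The part $2K/3\le T\le T_{KT}$ of the switching line therefore has infinite susceptibility and no long range order. That this interval is nonempty rests on the numerical value of $T_{KT}$ [6], which the Theorem does not use.

## 5. Summary and Discussion

We have proved that switching in the XY model of H/W(100) changes order at a single temperature. This temperature is bounded above and below by fixed multiples of $K$, for all compatible eight fold fields. The numerical estimates of Ref. [5], $T_t\approx0.4K$ to $0.5K$, lie within the bounds. Ref. [2] noted that the intrinsic eight fold field may differ between samples. Within the model, Eq. (8) shows that no weak compatible field can push $T_t$ towards zero.

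The result has three limitations. It concerns the reduced Hamiltonian (1), since the full effective Hamiltonian of Ref. [2] has bond terms to which Lemma 1 does not apply. In the high temperature regime we exclude a jump, but do not prove that the phases at small $h_4\neq0$ are ordered. Finally, the constant $1/40$ is far from the renormalisation group estimate $\pi/8$, because Lemma 3 introduces additional vortices and Eq. (4) is not sharp.

## Appendix

We prove the Proposition with the decision tree method of Duminil-Copin, Raoufi and Tassion [18], which extends the OSSS inequality [19]. The method has been adapted to one component spins of random length in Refs. [20,21]. The cluster representation of the XY model and its positive association go back to Chayes [22]. Below, "increasing" means nondecreasing, and the positive constants $c,C$ depend only on $b$ and $r$.

### A.1 Spreading the field

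We first put a field on every vertex. Choose $b'\in(b_r,b)$, $\delta=(b-b')/r$ and $g'=\min(g,1)/2r$. Join each vertex $x$ to the left or lower end $o$ of its bond by the path $o=x_0,\dots,x_k=x$, with $k=0$ if $x$ is a site. Reserve for $x$ the terms

$$g'\cos2\psi_o+\delta\sum_{j=1}^k\cos(\psi_{x_j}-\psi_{x_{j-1}}).$$

In total this uses at most $g$ at each site and at most $b-b'$ on each edge. If $o$ is frozen, its field term is a constant.

Subtract a phase $t_j$ in the $j$th edge term, add $2\sum_jt_j$ in the field term, and average the weight over the phases. The result depends only on $\psi_x$:

$$U_x=A_0+2\sum_{n\ge1}A_n\cos2n\psi_x,\qquad A_n=I_n(g')\,I_{2n}(\delta)^k .$$

It lies between $e^{-g'}I_0(\delta)^k$ and $e^{g'}I_0(\delta)^k$. Since $g'\le1/2$, we have $A_n/A_1\le4^{1-n}/n!$, so $\sum_{n\ge2}n^2A_n\le\frac23A_1$. The derivative of $\cos2n\psi$ with respect to $\cos2\psi$ is at most $n^2$ in modulus. Hence $dU_x/d(\cos2\psi_x)\ge\frac23A_1$.

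Put $\xi_x=|\cos\psi_x|$. Then $u_x=\log U_x$ is a function of $\xi_x$ with oscillation at most 1, and $u_x-\gamma\xi_x^2$ is increasing for some $\gamma\ge c\min(g,1)$. By Lemma 1 it suffices to treat the weight

$$\exp\Big[b'\sum_{xy}\cos(\psi_x-\psi_y)+\lambda\sum_xu_x(\xi_x)\Big]\tag{A.1}$$

at $\lambda=1$. We let $\lambda$ vary in $[0,1]$ and write $b$ for $b'$ from now on.

### A.2 Clusters and monotonicity

Work in a box with the plus boundary condition. Write $\cos\psi=\sigma\xi$ and $\sin\psi=\tau\eta$, with signs $\sigma,\tau$ and $\eta=\sqrt{1-\xi^2}$. Given $\xi$, the signs are independent Ising models with couplings $b\xi_x\xi_y$ and $b\eta_x\eta_y$.

Open each edge having $\sigma_x=\sigma_y$ with probability $1-e^{-2b\xi_x\xi_y}$, and let $\omega_e$ be the indicator that $e$ is open. Let $P$ be the law of $X=(\xi,\omega)$, whose coordinates are indexed by vertices and edges. Then

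$$\langle\cos\psi_0\rangle=E[\xi_0\,1\{0\leftrightarrow\text{boundary}\}].\tag{A.2}$$

Call a set $S$ of indices *admissible* if it contains the unfrozen endpoints of all its edges. We claim that for such $S$, the law $P(\cdot|X_S)$ is positively associated and stochastically increasing in $X_S$.

The conditional density of the remaining $\xi$, relative to a product measure, is proportional to $Z^\sigma Z^\tau$. These are the two Ising partition functions, with the closed edges of $S$ deleted and the open ones contracted in $Z^\sigma$. Represent this by couplings $L\omega_e$ on the edges of $S$, with $L\to\infty$.

By the Griffiths inequalities, the first and second derivatives of $\log Z$ with respect to the couplings are nonnegative. Thus $Z^\sigma$ is log-supermodular in $(\xi,\omega_S)$. Likewise $Z^\tau$ is log-supermodular in $\eta$, and hence in $\xi$. The FKG and Holley inequalities [23] give the claim for $\xi$. Given $\xi$ and $\omega_S$, the other edges form a random cluster model, which is associated and increasing in these data. This proves the claim.

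Setting all variables outside a smaller box to their maximum gives the plus measure of that box. Probabilities of increasing events therefore decrease as the box grows.

If a vertex $x$ is not in $S$, no edge at $x$ is in $S$. Conditioning further on all other angles shows that

$$P(\xi_x\in\cdot\,|X_S)\ge e^{-8b-1}\nu(\cdot),\tag{A.3}$$

where $\nu$ is the law of $|\cos\psi|$ for a uniform angle.

### A.3 Influences

Let $f$ be the indicator of an increasing event. For $a\notin S$, with $S$ and $S\cup\{a\}$ admissible, put $F=E[f|X_S,X_a]$ and

$$D_a(S)=E\,|F(X_S,X_a)-F(X_S,X_a')|,$$

where $X_a'$ is an independent copy of $X_a$ given $X_S$. We show that

$$D_a(S)\le C\,\mathrm{Cov}(f,\xi_x^2),\tag{A.4}$$

where $x=a$ if $a$ is a vertex, and $x$ is an unfrozen endpoint if $a$ is an edge.

*Vertices.* Condition on $X_S$. Both $E|F(\xi_x)-F(\xi_x')|$ and $\mathrm{Cov}(F,\xi_x^2)$ are linear on increasing functions $F$. It is therefore enough to compare them for the indicator of an upper interval $J$, with endpoint $t$ and probability $q\in(0,1)$. The first equals $2q(1-q)$. The second equals

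$$q(1-q)\big(E[\xi_x^2|J]-E[\xi_x^2|J^c]\big)\ge q(1-q)\,E|\xi_x^2-t^2|\ge c\,q(1-q)$$

by (A.3). Hence $D_x(S)\le C\,E\,\mathrm{Cov}(f,\xi_x^2|X_S)$. The conditional means of $f$ and $\xi_x^2$ are increasing in $X_S$, so their covariance is nonnegative. This proves (A.4) for vertices.

*Edges.* Let $e=xy$, $s=\xi_x$ and $t=\xi_y$, with $t=1$ if $y$ is frozen. Define

$$p(s,t)=P(\omega_e=1|s,t),\qquad\Delta(s,t)=E[f|s,t,\omega_e=1]-E[f|s,t,\omega_e=0].$$

The same covariance decomposition gives

$$D_e(S)=2E\,\mathrm{Cov}(f,\omega_e|X_S)\le2E\,\mathrm{Cov}(f,\omega_e|s,t)\le2E[p\Delta].$$

Let $\bar F(s,t)=E[f|s,t]$. Since $p$ and $E[f|s,t,\omega_e]$ are increasing in $s$,

$$|\bar F(s,t)-\bar F(s',t)|\ge|p(s,t)-p(s',t)|\,\Delta(s,t).\tag{A.5}$$

Given everything else, the edge is open with probability between $\tanh(bst)$ and $1-e^{-2bst}$. Thus $st\tanh b\le p\le2bst$. In particular, $p(s',t)\ge\frac12t\tanh b$ for $s'\ge1/2$, while $p(s',t)\le\frac14t\tanh b$ for $s'\le(\tanh b)/8b$.

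Let $s'$ be an independent copy of $s$ given $t$. By (A.3), each of these two ranges has probability at least $c$. The average of $|p(s,t)-p(s',t)|$ over $s'$ is therefore at least $ct\ge c\,p(s,t)/2b$. Averaging (A.5) gives $E[p\Delta]\le C\,D_x(\{y\})$, with $\{y\}$ replaced by the empty set if $y$ is frozen. The vertex case completes the proof of (A.4).

### A.4 The decision tree inequality

Suppose that an algorithm reveals coordinates $a_1,a_2,\dots$, choosing each from the earlier values and keeping the revealed set admissible. It stops at a time $\zeta$ at which $f$ is determined. Let $\delta_a$ be the probability that $a$ is revealed. Then

$$2\,\mathrm{Var}f\le\sum_a\delta_a\max_SD_a(S).\tag{A.6}$$

To prove this, continue the algorithm admissibly through all $N$ coordinates. Take independent uniform variables $U_j,V_j$. Generate $X$ by letting $X_{a_j}$ be the $U_j$ quantile of its conditional law given the earlier coordinates. Generate $Y^t$ in the same way, along the order determined by $X$, using $U_j$ for $t<j\le\zeta$ and $V_j$ otherwise.

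Then $f(Y^0)=f(X)$, while $Y^N$ is an independent copy of $X$. Therefore

$$2\,\mathrm{Var}f\le\sum_tE\big[|f(Y^{t-1})-f(Y^t)|\,1\{t\le\zeta\}\big].$$

Condition on $U_1,\dots,U_{t-1}$. This fixes the event $t\le\zeta$, the set $S=\{a_1,\dots,a_{t-1}\}$ and $a=a_t$. The configurations $Y^{t-1}$ and $Y^t$ agree on $S$, where they have the marginal law of $P$. Their values at $a$ are conditionally independent copies.

At each later step, both the index and the choice between $U_j$ and $V_j$ depend only on earlier variables. The uniform variable used is thus independent of the past. So each configuration is completed according to $P$ conditioned on its values on $S\cup\{a\}$. By Sec. A.2 the common quantiles preserve the ordering of the two configurations. The conditional mean of $|f(Y^{t-1})-f(Y^t)|$ is then exactly $D_a(S)$. Summing over $t$ gives (A.6).

### A.5 The differential inequality

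Let $\Gamma_k$ be the contour $|x|_\infty=k$. In the box $\Lambda_{2n}$ take $f=1\{0\leftrightarrow\Gamma_n\}$, and put $\theta_n(\lambda)=Ef$, $\theta_0=1$ and $\Sigma_n=\sum_{j<n}\theta_j$. By Sec. A.2, $\theta_n$ decreases with $n$.

For $1\le k\le n$, explore the open clusters of $\Gamma_k$ within $[-n,n]^2$, revealing the endpoints of each edge before the edge itself. This determines $f$. An index is revealed only if some site $z\in[-n,n]^2$ within distance 1 of it is connected to $\Gamma_k$.

By monotonicity in the box, that connection has probability at most $\theta_j$, where $j$ is the smaller of $\big||z|_\infty-k\big|$ and $\lfloor n/2\rfloor$. The sum of these bounds over $k$ is at most $4\Sigma_n$. Averaging (A.6) over $k$ and using (A.4), we find

$$\theta_n(1-\theta_n)\le\frac{C\Sigma_n}{n}\sum_x\mathrm{Cov}(f,\xi_x^2).$$

Closing the four edges at the origin shows that $1-\theta_n\ge e^{-8b}$. Moreover, association gives $d\theta_n/d\lambda=\sum_x\mathrm{Cov}(f,u_x)\ge\gamma\sum_x\mathrm{Cov}(f,\xi_x^2)$. Hence

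$$\frac{d\theta_n}{d\lambda}\ge c\gamma\,\frac n{\Sigma_n}\,\theta_n .\tag{A.7}$$

We now use Lemma 3.1 of Ref. [18]. Let $f_n$ be a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on $[0,1]$, with $f_n'\ge nf_n/\sum_{j<n}f_j$. The lemma gives a $\lambda_1\in[0,1]$ such that $f_n(\lambda)$ decays exponentially for $\lambda<\lambda_1$, and $\lim f_n(\lambda)\ge\lambda-\lambda_1$ for $\lambda>\lambda_1$. We apply it to $f_n=\theta_n/c\gamma$.

If $\lambda_1>0$, then $\theta_n(0)$ decays exponentially. By Lemma 1, the free correlation between $x$ and $y$ is at most the plus magnetisation at $x$ in a box which excludes $y$. Any long open path from $x$ passes through an end of its bond. By the analogue of (A.2) at $x$, the two point function without a field would then decay exponentially. This contradicts $b>b_r$.

Thus $\lambda_1=0$, and $\theta_n(1)\ge c\gamma$ for all $n$. Finally, (A.2), (A.3), association and monotonicity in the box give

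$$\langle\cos\psi_0\rangle^+_{\Lambda_n}\ge E[\xi_0]\,\theta_n(1)\ge c\min(g,1).$$

This is Eq. (3). ∎
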